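# Splitting and finiteness for knotted tori in codimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove A. Skopenkov's conjecture that for $m\ge2p+q+3$ the group of smooth embeddings $S^p\times S^q\to\mathbb R^m$ is the direct sum of a group of partially framed knots, a group of links and a group of knots. In particular, for $1\le p\le l-2$ the smooth embeddings $S^p\times S^{2l-1}\to\mathbb R^{3l+p}$ modulo knots form the group $\pi_{2l-1}(V_{l+p+1,p+1})$. The piecewise linear embeddings form the quotient of this group by three times the Whitehead square. For every $m\ge p+q+3$ we describe the set of smooth isotopy classes as a union of orbit sets, and we determine when it is finite.

## 1. Main results

**Motivation.**

A *knotted torus* is an embedding $S^p\times S^q\to\mathbb R^m$. Knotted tori are the standard test case for the isotopy classification of embeddings of manifolds other than spheres. For $p\le q$ and $2m\ge3q+2p+4$ they are classified, up to local knots, by the Haefliger–Wu invariant; see the survey [Sk08].

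A. Skopenkov [Sk06] treated the next case, $2m=3q+2p+3$. His answers contain several undetermined groups. Later work reaches all $m\ge2p+q+3$, but describes the smooth group only rationally [CRS12, MS15] or up to extension [Sk15]. For $m\le2p+q+2$ and $2m\le3q+2p+3$, only isolated cases have been classified, such as $S^1\times S^3\to\mathbb R^7$ [CS16].

**Informal description of main results.**

The Main Theorem 1.3 solves the smooth extension problem, with the answer conjectured in [Sk15]. The Main Theorem 1.4 gives the exact groups in the dimensions of [Sk06], in both the smooth and the piecewise linear (PL) category. The Main Theorem 1.5 and the Finiteness Theorem 1.6 concern every codimension at least three.

We regard a knotted torus as a $q$-parameter family of $p$-spheres in $\mathbb R^{m-q}$, and take the *point at infinity* as a second component. Its linking coefficient gives the splitting. To go below $m=2p+q+3$, we show that the circle of constructions based on spanning $S^p\times *$ by a disk needs no restriction beyond codimension three.

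**Plan of the paper and notation.**

In §2 we state the auxiliary results and deduce the main ones from them. The auxiliary results are proved in §§3–6.

Throughout, $1\le p\le q$, $q\ge2$ and $m\ge p+q+3$. Put
$$n=m-q,\qquad k=m-p-q,\qquad l=k-1\ge2.$$
The category is smooth (DIFF) unless PL is indicated. Let $\operatorname{Emb}^m(N)$ be the set of isotopy classes of embeddings of $N$ in $\mathbb R^m$ or, equivalently, in $S^m$. Let $V_{r,s}=SO_r/SO_{r-s}$.

Let $G_r$ be the space of degree one maps $S^{r-1}\to S^{r-1}$, and let $F_r\subset G_{r+1}$ consist of the pointed maps. Suspension gives $SO_r\subset G_r\subset F_r$. Put $G=\bigcup G_r$.

**Knotted tori for $m\ge2p+q+3$.**

Write
$$C^r_i=\operatorname{Emb}^{i+r}(S^i),\qquad KT^m_{p,q}=\operatorname{Emb}^m(S^p\times S^q).$$
Let $KT^m_{p,q,\#}$ be the quotient of $KT^m_{p,q}$ by connected sums with elements of $C^k_{p+q}$. For $m\ge2p+q+3$, parametric connected sum makes $KT^m_{p,q}$ and $KT^m_{p,q,PL}$ abelian groups [Sk06, Sk15].

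A link $S^q\sqcup S^{p+q}\to S^m$ has a linking coefficient in $\pi_q(S^l)$, the class of the first component in the complement of the second. Let $K^m_{q,p+q}$ be the group of links with unknotted components for which this coefficient is zero.

A map $x:S^q\to V_{n,p+1}$ defines an embedding
$$D^{p+1}\times S^q\to D^n\times S^q\subset\mathbb R^m,\qquad (z,y)\mapsto(x(y)z,y).$$
We write $\tau(x)$ both for this embedding and for its restriction to $S^p\times S^q$.

**The Haefliger Theorem 1.1** ([Ha66, Ha66']; see also [Sk15, §1.4]).

*(a) For $r\ge3$ we have $C^r_i\cong\pi_{i+1}(G/SO,G_r/SO_r)$. This group is zero for $i\le2r-4$. It is infinite if and only if $i\equiv3\pmod4$ and $i\ge2r-3$.*

*(b) The group of smooth links $S^q\sqcup S^{p+q}\to S^m$ with unknotted components is isomorphic to the group of PL links, and to $\pi_q(S^l)\oplus K^m_{q,p+q}$. It is finitely generated, and $K^m_{q,p+q}=0$ for $2m\ge3q+p+4$.*

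*(c) The group $\operatorname{Emb}^m(D^{p+1}\times S^q)$ is finitely generated. For $2m\ge3q+4$ the map $\tau$ identifies it with $\pi_q(V_{n,p+1})$.*

**Theorem 1.2** [Sk15]. *Let $m\ge2p+q+3$. Then $KT^m_{p,q}\cong KT^m_{p,q,\#}\oplus C^k_{p+q}$. For a certain subgroup $X\subset\operatorname{Emb}^m(D^{p+1}\times S^q)$ there is an exact sequence*
$$0\to X\oplus K^m_{q,p+q}\to KT^m_{p,q,\#}\to\operatorname{Emb}^m(D^{p+1}\times S^q)/X\to0.$$

**Main Theorem 1.3.** *Let $m\ge2p+q+3$.*

*(DIFF) There is an isomorphism*
$$KT^m_{p,q}\ \cong\ \operatorname{Emb}^m(D^{p+1}\times S^q)\oplus K^m_{q,p+q}\oplus C^k_{p+q}.\tag{1}$$
*The first summand is included by restriction, and the third by connected sum.*

*(PL) There is an exact sequence*
$$\pi_{q+1}(G_n,F_l)\to K^m_{q,p+q}\to KT^m_{p,q,PL}\to\pi_q(G_n,F_l)\to K^{m-1}_{q-1,p+q-1}.$$

**Remarks.** (a) Formula (1) is Conjecture 1.3 of [Sk15]. That paper records it as known for $p=0$, for $p\ge q$, for $2m\ge3q+2p+4$, and for two further triples $(m,p,q)$. Our standing assumptions therefore exclude no open case of the conjecture.

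(b) If in addition $2m\ge3q+p+4$, then
$$KT^m_{p,q}\cong\pi_q(V_{n,p+1})\oplus C^k_{p+q},\qquad KT^m_{p,q,PL}\cong\pi_q(G_n,F_l).$$

Let $\mu:S^l\to V_{n,p+1}$ be the fibre of the bundle $V_{n,p+1}\to V_{n,p}$ that forgets the last vector. Put $w_{l,p}=\mu_*[\iota_l,\iota_l]$.

**Main Theorem 1.4.** *For $1\le p\le l-2$,*
$$KT^{3l+p}_{p,2l-1}\cong\pi_{2l-1}(V_{l+p+1,p+1})\oplus C^{l+1}_{2l+p-1},\qquad KT^{3l+p}_{p,2l-1,PL}\cong\frac{\pi_{2l-1}(V_{l+p+1,p+1})}{\langle3w_{l,p}\rangle}.$$
*The isomorphisms are induced by $\tau$ and by connected sum with knots.*

**Remarks.** (a) This replaces [Sk06, Main Theorems 1.3 and 1.4] for $p\le l-2$, with no undetermined groups and no exceptional values of $l$.

(b) Let $p=1$ and let $l\ge4$ be even. Then $V_{l+2,2}\to S^{l+1}$ has a section. Suspension and the Hopf invariant modulo 3 identify $\pi_{2l-1}(S^l)/\langle3[\iota_l,\iota_l]\rangle$ with $\pi^S_{l-1}\oplus\mathbb Z_3$. Hence
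$$KT^{3l+1}_{1,2l-1}\cong\pi^S_{l-2}\oplus\pi_{2l-1}(S^l)\oplus C^{l+1}_{2l},\qquad KT^{3l+1}_{1,2l-1,PL}\cong\pi^S_{l-2}\oplus\pi^S_{l-1}\oplus\mathbb Z_3.$$

(c) Some of these answers disagree with [Sk06]. In particular, its Main Theorem 1.3 has $\mathbb Z$ in place of $\mathbb Z_3$. The proof there uses the Almost Smoothing Theorem 2.3 and the Relation Theorem 2.7 of that paper. Mistakes in these are reported in [Sk15, §1.3], although only parts of Main Theorem 1.4 are withdrawn there. We use neither statement.

**Knotted tori in every codimension at least three.**

Put $V=V_{l+q,q}$. This manifold is $(l-1)$-connected. So $\pi_p(V)=\pi_{p+1}(V)=0$ for $m\ge2p+q+3$.

**Main Theorem 1.5.** *(a) There are groups $\Gamma_b$, $b\in\pi_p(V)$, with actions of $\pi_{p+1}(V)$ on their underlying sets (all defined in §2), and a bijection*
$$KT^m_{p,q}=\bigsqcup_{b\in\pi_p(V)}\Gamma_b/\pi_{p+1}(V).$$
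*The group $\Gamma_0$ is the right-hand side of (1).*

*(b) Let $m=2p+q+2$ and $q\le3p$. Let $d:\pi_q(V_{2p+2,p+1})\to\pi_q(S^{2p+1})$ be induced by taking the last vector. Then*
$$\tau:\pi_q(V_{2p+2,p+1})\to KT^m_{p,q,\#}$$
*is onto. Moreover, $\tau(x)=\tau(x')$ if and only if $x'-x$ is an integer multiple of $w_{p+1,p}\circ d(x)$.*

**Remarks.** (a) Formula (1) holds as a bijection whenever $\pi_p(V)=\pi_{p+1}(V)=0$. By Bott periodicity this happens in codimension three, $m=p+q+3$, for all $q>p$ with $p\equiv4,5\pmod8$.

(b) Part (b) covers, modulo knots, the remaining case $p=l-1$ of [Sk06]. For $(m,p,q)=(7,1,3)$ it recovers [CS16, Theorem 1.1]. For every odd $p$ and $q=2p+1$, the element $w_{p+1,p}$ has infinite order and $d\ne0$. So $\tau$ is not injective, and the bound in the Main Theorem 1.3 is sharp.

**Finiteness Theorem 1.6.** *The set $KT^m_{p,q}$ is infinite if and only if at least one of the following holds:*

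1. *$l$ is even and equals $p$ or $q$;*
2. *one of the numbers $p$, $q$, $p+q$ is congruent to 3 modulo 4 and is at least $2l-1$;*
3. *$q$ is odd and $m=2q+1$;*
4. *$K^m_{q,p+q}$ is infinite.*

**Remarks.** (a) The ranks of link groups, and hence of $K^m_{q,p+q}$, are computed in [CFS14].

(b) For $m\ge2p+q+3$ the criterion is due to M. Skopenkov [MS15]. A related result for general manifolds is the finite-to-one invariant of embeddings modulo immersions in [FTW20], which we do not use.

## 2. Main ideas

**Notation and conventions.**

Corners are smoothed without comment. Smooth maps are regarded as PL ones through the piecewise smooth category. In codimension at least three, concordance implies isotopy, and concordances extend to ambient ones [Hu70].

For a compact submanifold $P\subset M$, let $\mathcal E(P,M)$ be the space of *block embeddings* [RS68, GKW01]. Its $i$-simplices are the face-preserving embeddings $P\times\Delta^i\to M\times\Delta^i$ that are standard near $(P\cap\partial M)\times\Delta^i$. Thus $\pi_i\mathcal E(P,M)$ consists of concordance classes of embeddings $P\times D^i\to M\times D^i$ that are also standard over $\partial D^i$.

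By the extension of concordances, restriction to a submanifold $Q\subset P$ of codimension at least three in $M$ is a fibration. Its fibre is denoted by $\mathcal E(P,M\operatorname{rel}Q)$.

**Long tori.**

In either category put $LT=\pi_q\mathcal E(S^p,\mathbb R^n)$. This is the abelian group of embeddings $S^p\times D^q\to D^n\times D^q$ that are standard on the boundary.

**Standardization Lemma 2.1.** *Gluing on a standard second half gives isomorphisms*

*(a) $\pi_q\mathcal E(D^{p+1},\mathbb R^n)\to\operatorname{Emb}^m(D^{p+1}\times S^q)$ in the smooth category;*

*(b) $\pi_q\mathcal E(pt\sqcup D^p,D^n)\to\operatorname{Emb}^m(S^q\sqcup S^{p+q})$ in both categories, where $(D^n,D^p)$ is an unknotted ball pair;*

*(c) $LT\to KT^m_{p,q}$ in both categories, if $m\ge2p+q+3$.*

This lemma is known, and it underlies the definitions of the group structures. See [Ha66', §2] for (b), and [Sk15, §2.1] for (a) and the smooth case of (c). The PL case of (c) is in [Sk06, Lemma 2.1]; we include a short argument in §3.

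**Splitting Theorem 2.2.** *For every $m\ge p+q+3$, both parts of the Main Theorem 1.3 hold with $LT$ in place of $KT^m_{p,q}$. The composition*
$$\pi_q(SO_n,SO_l)\xrightarrow{\tau}LT_{PL}\to\pi_q(G_n,F_l)$$
*is induced by inclusion.*

The proof uses restriction to $D^p\times S^q$, as do [Sk06, Restriction Lemma 5.2] and the exact sequence of [MS15]. In [Sk15] it is observed that (1) would follow from the five lemma if two specific maps agreed up to sign. For $p=0$ they can fail to agree [Sk24]. We need only a left inverse for one map, and the point at infinity provides it. A similar use of this point, for ordinary spaces of embedded spheres, appears in [Bu08].

**Homotopy Lemma 2.3.** *For $l\ge3$, the map $\pi_{2l-1}(SO_n,SO_l)\to\pi_{2l-1}(G_n,F_l)$ is onto, and its kernel is generated by $3w_{l,p}$.*

*Proof of the Main Theorems 1.3 and 1.4.* The first follows from 2.1(c) and 2.2. For the second, $q=2l-1$ and $m=3l+p$ satisfy $2m\ge3q+p+4$. So both groups $K$ in the Main Theorem 1.3 vanish. Apply 1.1(c) and 2.3. ∎

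**Webs and twisted long tori.**

Regard points of $V$ as linear isometric embeddings $\mathbb R^q\to\mathbb R^{l+q}$. For a smooth pointed map $b:S^p\to V$ define
$$P_b:S^p\times D^q\to\mathbf D:=D^{p+1}\times D^{l+q},\qquad P_b(z,y)=(z/2,\ b(z)y).$$
Let $\Gamma_b$ be the set of isotopy classes, relative to the boundary, of proper embeddings that agree with $P_b$ near the boundary. For constant $b$ we get $\Gamma_0=LT$.

A homotopy $b_t$ is covered by an ambient isotopy $h_t$ of $\mathbf D$ with $h_tP_{b_0}=P_{b_t}$. Then $f\mapsto h_1f$ is a bijection $\Gamma_{b_0}\to\Gamma_{b_1}$. In this way $\pi_1(\Omega^pV,b)\cong\pi_{p+1}(V)$ acts on $\Gamma_b$.

Suppose that $b$ takes values in $V_{l+j,j}\subset V$. Then $P_b$ is the product of $D^{q-j}$ with the analogous submanifold $P_b^j\subset D^{p+1}\times D^{l+j}$. Hence
$$\Gamma_b=\pi_{q-j}\,\mathcal E(P^j_b,\ D^{p+1}\times D^{l+j}).\tag{2}$$
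The inclusion $V_{l+q-1,q-1}\subset V$ is $(l+q-2)$-connected. So we can always take $j=q-1$, which makes $\Gamma_b$ a group. If $p<q$, loops $b_t$ can also be taken in $V_{l+q-1,q-1}$. Then $h_t$ can be chosen as a product with $\operatorname{id}_{D^1}$. Thus *for $p<q$ the action is by automorphisms*.

Regard $S^m$ as the union of $\mathbf D$ and a second copy $\mathbf D'$.

**Web Theorem 2.4.** *Gluing on the copy of $P_b$ in $\mathbf D'$ gives a bijection*
$$\bigsqcup_{b\in\pi_p(V)}\Gamma_b/\pi_{p+1}(V)\to KT^m_{p,q}.$$

**Action Lemma 2.5.** *Let $l=p+1$ and $q\le3p$. A generator of the cyclic group $\pi_l(V)$ takes $\tau(x)\in\Gamma_0$ to $\tau(x\pm w_{l,p}\circ d(x))$, modulo knots.*

**Torsion Lemma 2.6.** *If $b\in\pi_p(V)$ has finite order, then $\Gamma_b$ is finite if and only if $\Gamma_0$ is.*

*Proof of the Main Theorem 1.5.* Part (a) follows from 2.2 and 2.4.

In (b) we have $\pi_p(V)=0$ and $2m\ge3q+p+4$. So $\Gamma_0=\pi_q(V_{n,p+1})\oplus C^k_{p+q}$. The action commutes with adding knots, and $d(w_{l,p}\circ d(x))=0$. Now apply 2.5 repeatedly. ∎

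*Proof of the Finiteness Theorem 1.6.* Since $p\le l+q-2$, we have $\pi_p(V)=\pi_p(SO/SO_l)$. This group is infinite exactly when $p=l$ is even, or $p\equiv3\pmod4$ and $p\ge2l-1$.

By [CFS14, Corollary 1.14], the group $\operatorname{Emb}^m(D^{p+1}\times S^q)$ is infinite exactly when the same condition holds for $q$, or condition 3 holds. By 1.1(a) and 2.2, the listed conditions therefore say that $\pi_p(V)$ or $\Gamma_0$ is infinite.

If both groups are finite, then $KT^m_{p,q}$ is finite by 2.4 and 2.6. If $\pi_p(V)$ is infinite, then $KT^m_{p,q}$ is infinite by 2.4.

Suppose that $\Gamma_0$ is infinite. For $p<q$ the action is by automorphisms, so it preserves divisibility in the nonzero lattice $\Gamma_0/\text{torsion}$. Hence there are infinitely many orbits. For $p=q$, conditions 3 and 4 fail and $p+q$ is even. So condition 1 or 2 holds for $q=p$, and $\pi_p(V)$ is infinite. ∎

## 3. Proof of the Splitting Theorem 2.2

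Let $PL_r$ be the group of orientation-preserving block automorphisms of $(\mathbb R^r,0)$. We use two classical facts [RS68]. For $k\ge3$, restriction and the forgetful map induce isomorphisms
$$\pi_i\mathcal E_{PL}(D^p,\mathbb R^n)\ \xleftarrow{\ \cong\ }\ \pi_i(PL_n,PL_k)\ \xrightarrow{\ \cong\ }\ \pi_i(G_n,G_k).\tag{3}$$

*Proof of 2.1(c) in the PL category.* The space $\mathcal E(S^p\times D^q,S^m)$ fibres over $\mathcal E(S^p,S^m)$, which is simply connected by general position. The fibre is the space of sections of a bundle over $S^p$ with the $l$-connected fibre $PL_{m-p}/PL_k$. Since $l\ge p+2$, the total space is simply connected.

So $KT^m_{p,q,PL}$ is the set of embeddings that agree with $P_0\subset\mathbf D'$ on one half, up to concordance relative to that half. Since $m\ge2p+q+3$, general position moves the other half of such an embedding or concordance off the disk $\frac12D^{p+1}\times0\subset\mathbf D'$. It can then be pushed out of $\mathbf D'$. ∎

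**The point at infinity.**

Write $\mathbb R^n=\mathbb R^p\times\mathbb R^k$ and $S^n=\mathbb R^n\cup\infty$. Let $e\in S^l\subset\mathbb R^k$ be the base point, fixed by $SO_l$. Realize $D^{p+1}$ as a convex body in $\mathbb R^p\times(-\infty,0]e$ whose boundary $S^p$ meets $2D^n$ exactly in $2D^p\times0$. In the PL category use cubes for these balls. Put $D^p_-=D^p\times0$ and
$$\mathcal F=\mathcal E(S^p,\mathbb R^n\operatorname{rel}D^p_-).$$

Let $A=S^l$ in the smooth category and $A=PL_k$ in the PL category. An $i$-simplex $g$ of $A$ gives a face-preserving embedding
$$g:\mathbb Re\times\Delta^i\to\mathbb R^k\times\Delta^i.$$
In the smooth case this is $(te,y)\mapsto(tg(y),y)$, and in the PL case it is the restriction of $g$. Define $\zeta:A\to\mathcal F$ by restricting $\operatorname{id}_{\mathbb R^p}\times g$ to $S^p\times\Delta^i$. Define $\operatorname{ev}:A\to S^l$ by taking the direction of the $\mathbb R^k$-component of $g(e,y)$. In the smooth case $\operatorname{ev}$ is the identity.

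**Ray Lemma 3.1.** *There is a map $\lambda:\mathcal F\to S^l$ with the following properties.*

*(a) $\lambda\zeta$ is homotopic to $\operatorname{ev}$.*

*(b) $\lambda_*:\pi_q\mathcal F\to\pi_q(S^l)$ is onto. Its kernel is $K^m_{q,p+q}\oplus C^k_{p+q}$ in the smooth category and $K^m_{q,p+q}$ in the PL category. This holds for every $q\ge1$, with $m=n+q$.*

*Construction of $\lambda$.* For an $i$-simplex $f$ of $\mathcal F$ put
$$U_f=S^n\times\Delta^i-f(S^p\times\Delta^i).$$
For small $\varepsilon$ this space contains $0\times(\varepsilon D^k-0)\times\Delta^i$. The inclusion is a homotopy equivalence, because both spaces are simply connected and it is a homology isomorphism by duality. The same holds over each face.

By induction on $i$ we can therefore choose maps $\rho_f:U_f\to S^l$, compatible with faces, such that
$$\rho_f(0,v,y)=v/|v|\quad\text{for small }v.$$
For the standard simplices use one fixed map $\rho:S^n-S^p\to S^l$ that sends the ray $(0,\infty]e$ to $e$. Define $\lambda$ on the simplex $f$ by $y\mapsto\rho_f(\infty,y)$.

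*Proof of (a).* Let $f=\zeta(g)$. The ray $0\times(0,\infty)e$ misses $S^p$, so its image under $\operatorname{id}\times g$ misses the image of $f$. Thus the formula
$$(y,t)\mapsto\rho_f(0,g(te,y))$$
defines a map $|A|\times(0,\infty)\to S^l$.

For small $t$, its value is the direction of the $\mathbb R^k$-component of $g(te,y)$. So the map is homotopic to $\operatorname{ev}$.

For large $t$, the set $0\times g(te\times\Delta^i)$ lies in $N\times\Delta^i\subset U_f$, where $N$ is a small ball about $\infty$. There it can be moved linearly to $\infty\times\Delta^i$, compatibly with faces. So the map is also homotopic to $\lambda\zeta$.

The meaning of "small" depends on the simplex $\sigma$. This is harmless, since the inclusion of $\bigcup_\sigma\sigma\times(0,\varepsilon_\sigma]$ in $|A|\times(0,\infty)$ is a weak equivalence. The same applies to "large". ∎

*Proof of (b).* A representative $f$ of an element of $\pi_q\mathcal F$ meets $\varepsilon D^n\times D^q$ in the standard way, for small $\varepsilon$. Conjugating by a radial expansion, we may take $\varepsilon=1$. The same can be done for concordances.

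Put $D=S^n-\operatorname{Int}D^n$ and $D^p_+=S^p\cap D$. Then $(D,D^p_+)$ is an unknotted ball pair, and
$$\pi_q\mathcal F=\pi_q\mathcal E(\infty\sqcup D^p_+,\ D\operatorname{rel}\infty).$$
The restriction $\mathcal E(\infty\sqcup D^p_+,D)\to\mathcal E(\infty,D)$ is onto on homotopy groups, because a knot can be tied in a small ball about $\infty$. By 2.1(b), $\pi_q\mathcal F$ is therefore the group of links $S^q\sqcup S^{p+q}\to S^m$ whose first component is unknotted.

After a homotopy, $\rho_f$ agrees with $\rho$ on the boundary of $D\times D^q$. It then extends by $\rho$ over the standard half of $S^m$. This gives a map from the complement of $S^{p+q}$ to $S^l$ of degree one on a meridian. Hence $\lambda_*$ is the linking coefficient.

In the smooth case, local knots on $S^{p+q}$ form a direct summand on which $\lambda_*$ vanishes. Now apply 1.1(b). ∎

*Proof of the Splitting Theorem in the smooth category.* Put
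$$\mathcal E'=\mathcal E(D^{p+1},\mathbb R^n),\qquad\mathcal E=\mathcal E(S^p,\mathbb R^n),\qquad\mathcal B=\mathcal E(D^p_-,\mathbb R^n).$$
Restriction $r:\mathcal E'\to\mathcal E$ is a map of fibrations over $\mathcal B$.

By uniqueness of tubular neighbourhoods, $\mathcal E'$ and $\mathcal B$ are the spaces of block embedded points with normal $(p+1)$-frames and $p$-frames, respectively. So the fibre of $\mathcal E'\to\mathcal B$ is the sphere $S^l$ of choices of the last vector. The map of fibres induced by $r$ is $\zeta:S^l\to\mathcal F$.

Let $N$ be the kernel of $\lambda_*$ on $\pi_q\mathcal F$. Adding $N$ to the exact sequence of $\mathcal E'$ gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
\pi_{q+1}\mathcal B&\to&\pi_q(S^l)\oplus N&\to&\pi_q\mathcal E'\oplus N&\to&\pi_q\mathcal B&\to&\pi_{q-1}(S^l)\\
\|&&\downarrow&&\downarrow&&\|&&\downarrow\\
\pi_{q+1}\mathcal B&\to&\pi_q\mathcal F&\to&\pi_q\mathcal E&\to&\pi_q\mathcal B&\to&\pi_{q-1}\mathcal F.
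\end{array}$$
Since $\lambda\zeta\simeq\operatorname{id}$, the second vertical arrow is an isomorphism and the fifth is injective. By the five lemma the third is an isomorphism. Conclude by 2.1(a) and 3.1(b). ∎

*Proof of the Splitting Theorem in the PL category.* Let $\mathcal E=\mathcal E(S^p,\mathbb R^n)$. Let $\mathcal K$ and $A'$ be the homotopy fibres of $\lambda$ and $\lambda\zeta$. The fibre of the evaluation $G_k\to S^l$ is $F_l$. So 3.1(a) gives maps of triples, defined using mapping cylinders:
$$(\mathcal E,\mathcal F,\mathcal K)\leftarrow(PL_n,PL_k,A')\to(G_n,G_k,F_l).$$

By (3), both maps induce isomorphisms on the relative homotopy groups of the first two terms. They do so for the last two terms as well, where all the groups are $\pi_*(S^l)$. Hence $\pi_q(\mathcal E,\mathcal K)\cong\pi_q(G_n,F_l)$.

By 3.1(b), $\pi_q\mathcal K=K^m_{q,p+q}$. The required sequence is therefore that of the pair $(\mathcal E,\mathcal K)$.

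Finally, $(SO_n,SO_k,SO_l)$ maps to the middle triple, and the homotopy in 3.1(a) is constant on $SO_l$. This gives the assertion about $\tau$. ∎

## 4. Proof of the Homotopy Lemma 2.3

**Reduction to one sphere.**

Let $T^n_i$ be the $i$-th relative homotopy group of $SO_n/SO_k\to G_n/G_k$. Equivalently, it is that of $G_k/SO_k\to G_n/SO_n$.

By 1.1(a), the map $G_r/SO_r\to G/SO$ is $(2l-1)$-connected for $r=k$ and $(2l+1)$-connected for $r>k$. Hence $T^n_{2l-1}=0$, and $T^{k+1}_{2l}\to T^n_{2l}$ is an isomorphism.

The sphere $SO_{k+1}/SO_k$ is a section of the fibration
$$F_k/G_k\to G_{k+1}/G_k\to S^k.$$
So $\pi_{2l}(F_k,G_k)\to T^{k+1}_{2l}$ is an isomorphism, cf. [Ha66]. The exact sequence containing $T^n_*$ now shows two things:

- $\pi_{2l-1}(SO_n,SO_k)\to\pi_{2l-1}(G_n,G_k)$ is an isomorphism;
- $\pi_{2l}(G_n,G_k)$ is generated by the images of $\pi_{2l}(SO_n,SO_k)$ and $\pi_{2l}(F_k,G_k)$.

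Compare the exact sequences of the triples $(SO_n,SO_k,SO_l)$ and $(G_n,G_k,F_l)$. We have $\pi_*(SO_k,SO_l)=\pi_*(G_k,F_l)=\pi_*(S^l)$. A diagram chase shows that the map of the lemma is onto, with kernel $\mu_*\partial\pi_{2l}(F_k,G_k)$.

By the sequence of the triple $(F_k,G_k,F_l)$, this kernel equals $\mu_*\ker\sigma$, where
$$\sigma:\pi_{2l-1}(S^l)=\pi_{2l-1}(G_{l+1},F_l)\to\pi_{2l-1}(F_{l+1},F_l).$$
It remains to prove that $\ker\sigma$ is generated by $3[\iota_l,\iota_l]$.

**The kernel lies in $\langle[\iota_l,\iota_l]\rangle$.**

Model $\Omega S^{l+1}$ by Milnor's free topological group $\Omega$ on the pointed space $S^l$. Then $F_{l+1}$ is a component of the space of pointed maps $S^l\to\Omega$. The inclusion of $G_{l+1}$ sends $g$ to the map $x\mapsto g(x)g(e)^{-1}$.

Let $H:\Omega\to\Omega S^{2l+1}$ be the James–Hopf map [Wh78]. It is constant on $S^l$, and $H(xx')=x\wedge x'$ for $x,x'\in S^l$. It induces
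$$H_*:\pi_{2l-1}(F_{l+1},F_l)\to\pi_{3l}(S^{2l+1})=\pi^S_{l-1}.$$
We verify the classical formula $H_*\sigma(\alpha)=\pm\Sigma^{l+1}\alpha$.

Represent $\alpha$ by a family $g_y\in G_{l+1}$, $y\in D^{2l-1}$, with $g_y(e)=\alpha(y)$. Then $H_*\sigma(\alpha)$ is represented by
$$S^{2l-1}\wedge S^l\to\Omega S^{2l+1},\qquad(y,x)\mapsto H(g_y(x)\alpha(y)^{-1}).$$
The projection $S^{2l-1}\wedge(S^l\sqcup pt)\to S^{2l-1}\wedge S^l$ has a right homotopy inverse. So we may use homotopies that are constant only on $\partial D^{2l-1}\times S^l$.

Contract the family $g_y$ to the identity, leaving the factor $\alpha(y)^{-1}$ unchanged. Then deform $\alpha^{-1}$ in $\Omega$ to a map $\bar\alpha$ into $S^l$ that represents $-\alpha$. The result is $x\wedge\bar\alpha(y)$, which proves the formula.

By the Freudenthal theorem, $\ker\sigma\subset\langle[\iota_l,\iota_l]\rangle$ and $\sigma[\iota_l,\iota_l]\in\ker H_*$.

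**The order of $\sigma[\iota_l,\iota_l]$.**

Let $\Phi\supset S^l$ be the homotopy fibre of $H$. Then $\ker H_*$ is a quotient of $\pi_{3l-1}(\Phi,S^l)$.

Let $u_i$ generate $H^{il}(\Omega)$. We have $u_1u_2=\pm cu_3$, where $c=1$ for odd $l$ and $c=3$ for even $l$. The class $u_2$ is pulled back from a generator of $H^{2l}(\Omega S^{2l+1})$. In the degrees we need, the Serre spectral sequence is a Wang sequence
$$H^{i-2l}(\Phi)\xrightarrow{\cdot u_2}H^i(\Omega)\to H^i(\Phi)\to H^{i+1-2l}(\Phi)\xrightarrow{\cdot u_2}H^{i+1}(\Omega).$$
It gives $H^i(\Phi,S^l)=0$ for $i<3l$, and $H^{3l}(\Phi,S^l)=\mathbb Z_c$. By the universal coefficient and Hurewicz theorems, $\pi_{3l-1}(\Phi,S^l)=\mathbb Z_c$. Thus $c\,\sigma[\iota_l,\iota_l]=0$.

For odd $l$ we are done, because $3[\iota_l,\iota_l]=[\iota_l,\iota_l]$.

For even $l\ge4$, the boundary of $\sigma(\alpha)$ in $\pi_{2l-2}(F_l)=\pi_{3l-2}(S^l)$ is $\pm[\alpha,\iota_l]$ by [Wh46]. The product $[[\iota_l,\iota_l],\iota_l]$ has order 3 for such $l$; this is a standard consequence of the mod 3 Hopf invariant one theorem [Li62]. Hence $\sigma[\iota_l,\iota_l]$ has order exactly 3. ∎

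## 5. Proofs of the Web Theorem 2.4 and the Action Lemma 2.5

Fix $y_0\in S^q$. A *web* of $f:S^p\times S^q\to S^m$ is an embedding $D^{p+1}\to S^m$ that extends $f|_{S^p\times y_0}$, meets the torus only along its boundary, and is not tangent to the torus there. Such disks were used for $m\ge2p+q+1$ in [Sk06, §3], cf. [CRS12].

**Web Lemma 5.1.** *Every knotted torus has a web, and any two of its webs are isotopic through webs.*

*Proof.* Let $W$ be the exterior of the torus. It is simply connected, and its reduced homology lies in degrees $l$, $l+p$ and $l+q$. Since $p\le q$ and $l\ge2$, the inclusion of a meridian $S^l\to W$ is $(p+1)$-connected.

Let $S\subset\partial W$ be the part of the normal sphere bundle over $S^p\times y_0$. The map $S\to S^p\times W$ over $S^p$ has $p$-connected homotopy fibres. So the map from the space of sections of $S$ to $\operatorname{Map}(S^p,W)$ has nonempty connected homotopy fibres.

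Pull this map back along $\operatorname{Map}(D^{p+1},W)\simeq W$. We find that the space of maps $D^{p+1}\to W$ whose boundary is a section of $S$ is nonempty and connected.

Since $m\ge2p+3$, a generic such map is an embedding. It extends radially to a web.

Given two webs, first move their boundary sections together by an ambient isotopy that fixes the torus. By connectedness we can do this so that the two disks become homotopic relative to the boundary. As $W$ is simply connected and $m\ge2p+3$, they are then isotopic [Ha61]. ∎

*Proof of the Web Theorem.* Let $\mathcal W$ be the space of pairs (torus, web), with the $C^\infty$ topology. Forgetting the web is a fibration by isotopy extension. So $\pi_0\mathcal W=KT^m_{p,q}$ by 5.1.

Restricting the torus to $S^p\times D^q$, where $D^q$ is the hemisphere about $y_0$, gives another fibration $\mathcal W\to\mathcal W_0$. By shrinking and linearizing, $\mathcal W_0$ is equivalent to the space of embedded disks $D^{p+1}\subset S^m$ with a normal $q$-frame along the boundary.

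The latter space is a bundle over $V_{m+1,p+2}$ with fibre $\operatorname{Map}(S^p,V)$. Its base is $(l+q-1)$-connected, hence 3-connected. Therefore the map
$$\operatorname{Map}(S^p,V)\to\mathcal W_0,\qquad b\mapsto\left(P_b,\ \tfrac12D^{p+1}\times0\right)\subset\mathbf D',$$
is bijective on $\pi_0$ and on every $\pi_1$. Since $V$ is simply connected, $\pi_0\mathcal W_0=\pi_p(V)$, and $\pi_1(\Omega^pV,b)$ maps onto $\pi_1(\mathcal W_0,b)$.

The ball $\mathbf D'$ can be shrunk into any neighbourhood of $P_b\cup\frac12D^{p+1}\times0$, keeping this set fixed. So the set of components of the fibre of $\mathcal W\to\mathcal W_0$ over $b$ is $\Gamma_b$. A path $b_t$ lifts to the path $h_tf\cup P_{b_t}$. Thus the monodromy is the action defined in §2, and the theorem follows. ∎

*Proof of the Action Lemma.* Here $n=2l$ and $q\le3l-3$. By 2.2, each element of $\Gamma_0$ is the sum of a knot and $\tau(x)$, for a unique $x\in\pi_q(V_{n,p+1})$. We first show how to read off $x$.

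Identify $\mathbf D$ with $D^n\times D^q$, and let $z_0\in S^p$ be the last basis vector. Let $f$ represent an element of $\Gamma_0$. Let $s$ be a unit normal field of $f$ along $z_0\times D^q$ that is the outward radial field over $\partial D^q$. The pair $(f,s)$ has two invariants.

- The disk $f(z_0\times D^q)$, with the $p$ fields tangent to $S^p$ and the field $s$, defines $\langle f,s\rangle\in\operatorname{Emb}^m(D^{p+1}\times S^q)=\pi_q(V_{n,p+1})$.
- Push this disk off along $s$, and cap it by $[\frac12+\varepsilon,1]z_0\times\partial D^q\cup z_0\times D^q\subset\partial\mathbf D$. This defines $\kappa(f,s)\in\pi_q(\mathbf D-\operatorname{im}f)$.

Over a point of $\partial D^q$ the complement of $f$ is $X=D^n-\frac12S^p$. Its inclusion in $\mathbf D-\operatorname{im}f$ is a homotopy equivalence. Also $X\simeq S^l\vee S^{n-1}$, the two spheres being the meridian and $\partial D^n$. Since $q\le l+n-3$,
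$$\kappa(f,s)\in\pi_q(S^l)\oplus\pi_q(S^{n-1}).$$

The group $\pi_q(S^l)$ acts transitively on the homotopy classes of fields $s$. An element $\alpha$ adds $\mu_*\alpha$ to $\langle f,s\rangle$ and $(\alpha,0)$ to $\kappa(f,s)$. Denote the first component of $\kappa$ by $\kappa_1$. Then
$$x(f)=\langle f,s\rangle-\mu_*\kappa_1(f,s)$$
is an invariant of $f$.

For $f=\tau(x)$, possibly with a local knot, take $s$ to be the outward radial field. Then $\langle f,s\rangle=x$. Pushing along rays to $\partial D^n\times D^q$ gives $\kappa(f,s)=(0,d(x))$. Hence $x(f)=x$.

Now we compute the action. The generator of $\pi_l(V)$ comes from $S^l=V_{l+1,1}$. Lift the corresponding loop $b_t$ to a path of maps $\gamma_t:S^p\to SO_{l+1}$, with $\gamma_0=1$ and with $\gamma_t=1$ near $z_0$. Then $\gamma_1:S^{l-1}\to SO_l$ is, up to sign, the clutching map of the tangent bundle of $S^l$.

Choose $\chi:[0,1]\to[0,1]$ equal to 1 near $\frac12$ and to 0 near the ends. We may take
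$$h_t(rz,v)=(rz,\ \gamma_{t\chi(r)}(z)v).$$
This isotopy is the identity near the cap and near $f(z_0\times\partial D^q)$. So $h=h_1$ preserves $\langle f,s\rangle$, and it changes $\kappa(f,s)$ by the self-equivalence $h_*$ of $X$ that it induces.

To find $h_*$, use the slice $D^{p+1}\times D^{l+1}-P^1_0\simeq X$ over a point of $\partial D^{q-1}$. This slice is preserved by $h$. Cutting it along $r=\frac12$ presents it as the homotopy pushout of
$$pt\leftarrow S^p\times S^{l-1}\to S^p,$$
which is the Thom space of $S^p\times\mathbb R^l$. The map $h$ acts on it as the bundle automorphism $\gamma_1$. So $h_*$ fixes $\iota_l$ and adds $\pm J(\gamma_1)=\pm[\iota_l,\iota_l]$ to $\iota_{n-1}$.

Since $d(x)$ is a suspension,
$$h_*(0,d(x))=(\pm[\iota_l,\iota_l]\circ d(x),\ d(x)).$$
Therefore $x(h\tau(x))=x\mp w_{l,p}\circ d(x)$. ∎

## 6. Proof of the Torsion Lemma 2.6

We may assume $b\ne0$, so that $p\ge l\ge2$.

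**Compression of $b$.**

We claim that $b$ can be deformed into $V_{l+q-2,q-2}$. The obstruction is its image in $\pi_p(V_{l+q,2})$. This group vanishes unless $l=2$ and $p=q$.

In that case, for even $p$ the group is $\mathbb Z$, so the image of $b$ is zero. For odd $p$ we have $\pi_p(V)=\pi_p(SO)$, and the obstruction is the top Stiefel–Whitney class of a bundle over $S^{p+1}$. This class vanishes unless $p=3$ or $p=7$ [Mi58]. For those $p$ the group $\pi_p(SO)$ has no torsion. The claim follows.

Put $j=q-2$. Then $j\ge1$, because $b\ne0$. Put $D=D^{p+1}\times D^{l+j}$ and $P=P^j_b$. By (2), $\Gamma_b=\pi_1\Omega\mathcal E(P,D)$.

**Finite maps.**

Call a map *finite* if each of its homotopy fibres has finitely many components and finite homotopy groups. On fundamental groups, such a map has finite kernel and an image of finite index. Compositions of finite maps are finite. A termwise finite map of diagrams induces a finite map of homotopy pullbacks.

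Obstruction theory gives two sources of finite maps. Let $(Z,Z_0)$ be a finite CW pair. All maps and sections below are prescribed on $Z_0$.

(i) Composition with a finite map $Y'\to Y$ is a finite map between spaces of maps from $Z$.

(ii) Let $Z$ be simply connected, and let $(Z',Z_0')\to(Z,Z_0)$ be a rational homology isomorphism of finite pairs. Take a fibration over $Z$ whose fibre is simple and has finitely generated homotopy groups. Then pulling back sections is a finite map.

In (ii) the obstruction groups are cohomology groups of the mapping cone with finitely generated coefficients, so they are finite.

**A homotopy model.**

We use the Browder–Casson–Haefliger–Sullivan–Wall theorem, relative to the boundary [GKW01, Theorem 2.2.1; Wa70, §11]. It states that, in codimension at least three and ambient dimension at least five, the space of smooth block embeddings is the homotopy pullback of
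$$\{\text{Poincaré embeddings}\}\to\{\text{Poincaré immersions}\}\leftarrow\{\text{block immersions}\}.$$
Since $P$ is stably parallelizable and $D$ is a ball, the last two spaces are
$$\mathcal I^h=\operatorname{Map}_\partial(P,G/G_k),\qquad\mathcal I=\operatorname{Map}_\partial(P,SO/SO_k).$$

Let $W$ be the exterior of $P$ in $D$, and let $S\subset\partial W$ be the normal sphere bundle. Let $\mathcal A$ be the space of fibrewise self-maps of $S$ that are the identity over $\partial P$. Let $\Lambda$ be the space of self-maps of $W$ that are the identity on $W\cap\partial D$ and restrict to an element of $\mathcal A$. All these self-maps are homotopy equivalences, by the Mayer–Vietoris sequence and simple connectivity.

A Poincaré embedding consists of a spherical fibration over $P$, a complement, and an identification of the resulting pushout with $D$. The last choice is contractible. So the loop space of the space of Poincaré embeddings is $\Lambda$. The composition
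$$\Lambda\to\Omega\mathcal I^h\to\Omega\operatorname{Map}_\partial(P,BG_k)=\mathcal A$$
is restriction.

The fibre $G$ of $G/G_k\to BG_k$ has finite homotopy groups. By (i), the map $\Omega\mathcal I^h\to\mathcal A$ is finite. Thus we obtain a finite map
$$\Omega\mathcal E(P,D)\to\Pi:=\Lambda\times^h_{\mathcal A}\Omega\mathcal I.$$

**Comparison with the untwisted case.**

Choose $\delta:S^p\to S^p$ of nonzero degree such that $b'=b\delta$ is null-homotopic in $V$. Then $\Gamma_{b'}$ is in bijection with $\Gamma_0$. Mark the objects associated with $b'$ by primes. Define
$$\varphi:D\to D,\qquad\varphi(rz,v)=(r\delta(z),v).$$
Then $\varphi^{-1}(P)=P'$.

Choose the tubular neighbourhoods separately in each slice $(0,1)z\times D^{l+j}$, by a rule that depends only on the frame $b(z)$ or $b'(z)$. Then $\varphi$ maps $W'$ to $W$. It also identifies the normal bundle of $P'$ with the pullback of that of $P$.

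The map $\varphi$ is a rational homology isomorphism on $D$, $\partial D$, $P'$ and $\partial P'$. By the Gysin and Mayer–Vietoris sequences, it is also one on $S'$, $W'$ and $\partial W'$. Since $W'$ and $W$ are simply connected finite complexes, $W'\to W$ is finite by Serre's theorem.

Let $\Lambda''$ be the space of maps $W'\to W$ that equal $\varphi$ on $W'\cap\partial D$ and restrict to a fibrewise map $S'\to S$ over $\varphi|_{P'}$. Composing with $\varphi$ on either side gives a commutative diagram
$$\begin{array}{ccccc}
\Lambda&\to&\mathcal A&\leftarrow&\Omega\mathcal I\\
\downarrow&&\downarrow&&\downarrow\\
\Lambda''&\to&\mathcal A'&\leftarrow&\Omega\mathcal I'\\
\uparrow&&\|&&\|\\
\Lambda'&\to&\mathcal A'&\leftarrow&\Omega\mathcal I'.
\end{array}$$

The maps $\mathcal A\to\mathcal A'$ and $\Omega\mathcal I\to\Omega\mathcal I'$ are finite by (ii). The left horizontal arrows are fibrations. Their fibres are spaces of maps with prescribed boundary values, and the induced maps of fibres are
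$$\operatorname{Map}_\partial(W,W)\to\operatorname{Map}_\partial(W',W)\leftarrow\operatorname{Map}_\partial(W',W').$$
These are finite by (ii) and (i), respectively. So all the vertical maps are finite.

Let $\Pi''$ be the homotopy pullback of the middle row. We have obtained finite maps
$$\Omega\mathcal E(P,D)\to\Pi\to\Pi''\leftarrow\Pi'\leftarrow\Omega\mathcal E(P',D).$$
The fundamental groups at the two ends are $\Gamma_b$ and $\Gamma_{b'}$. Hence one is finite if and only if the other is. ∎

## Appendix: Open problems

(1) For $m\le2p+q+2$ our description is not a closed formula in general. We have not computed $\Gamma_b$ for $b\ne0$. The action of $\pi_{p+1}(V)$ is computed only modulo knots and in the range of the Main Theorem 1.5(b).

(2) For $2m\le3q+p+3$, the connecting maps and the extension in the PL sequence of the Main Theorem 1.3 remain to be determined.
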